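# Study of semileptonic and nonleptonic $B_c^-$ decays into orbitally excited charmonia for a whole class of potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $B_c^-$ decays into the lowest charmonium multiplet of any orbital angular momentum $L\ge1$, in a nonrelativistic quark model with currents kept to first order in the quark velocities. For an infinite class of potentials, which includes the Cornell, power and logarithmic ones, we prove two-sided bounds on the form factors at every recoil, up to one common normalization. The bounds involve only quark masses and level spacings. They imply that the forward-backward asymmetry of a light lepton is negative for every spin triplet state with $J\ge1$. With realistic input we obtain $-0.72<A_{FB}<-0.50$ for the $\chi_{c1}$, and we show that a leading order spin symmetry relation among the $\chi_{cJ}$ widths fails by more than 50%. Two-meson nonleptonic decays are treated in factorization approximation.

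## 1 Introduction

In this work we determine what a nonrelativistic quark model says about $B_c^-$ decays into orbitally excited charmonia when the potential is left unspecified.

Hernández, Nieves and Verde-Velasco [1,2] evaluated these decays with five potentials and took the spread as their error. For the $\chi_{c1}$ and the $^3D_2$ state $\psi_2$ (their $\Psi(3836)$) they found lepton asymmetries opposite in sign to those of Ivanov *et al.* [3]. Chang *et al.* [4] had written the $P$-wave form factors in terms of two overlap integrals, which they computed numerically.

The closest work that does not choose wave functions is the spin symmetry analysis of Colangelo *et al.* [5]. There, the first order current brings in seven undetermined functions, and for this reason Losacco [6] kept only the leading order in his study of nonleptonic decays. Lacking lattice results, the recent analysis of Biswas *et al.* [7] takes the $q^2$ shapes from $S$-wave transitions. Here we bound the first order terms and the shapes, for all $L$ and all recoils.

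We use a flavor and spin independent potential with $V\to\infty$ at large $r$ and $r^2V'$ bounded near the origin. We require
$$\frac{V'(r)}{r}=\int_{[0,\infty)}e^{-ur^2/2}\,d\Sigma(u),\qquad d\Sigma\ge0 .\tag{1}$$
Equivalently, $V'/r$ is completely monotone in $r^2$. Condition (1) holds for positive combinations of $r^p$ with $0<p\le2$, $\ln r$, $-1/r$ and $-(1-e^{-r/r_c})/r$. The class therefore contains the spin independent parts of the five potentials of ref. [1].

Our inequalities are exact within this model. We do not bound radiative corrections or terms of second order in the quark velocity $v$, such as spin dependent forces and fine structure; in charmonium $v^2\approx0.3$. Nor do we bound the common normalization, so our results concern asymmetries, shapes and ratios of widths. The longer proofs are given in the appendices.

## 2 Semileptonic decays

### 2.1 Matrix elements

We use the spectator approximation. The $B_c^-$ is at rest, and the charmonium has momentum $P=2\kappa$ and spin projection $\lambda$ along the $z$ axis. The reduced masses are $\mu_i=m_bm_c/(m_b+m_c)$ and $\mu_f=m_c/2$, with $m_b>m_c$. Put
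$$\epsilon_Q=\frac1{2m_Q},\qquad\epsilon_\pm=\epsilon_c\pm\epsilon_b .$$
If $\mathbf p$ is the $b$ quark momentum, the current $\bar c\gamma^\mu(1-\gamma_5)b$ becomes, to first order,
$$T^0=1-\boldsymbol\sigma\cdot\mathbf Q_+,\qquad \mathbf T=\mathbf Q_++i\boldsymbol\sigma\times\mathbf Q_--\boldsymbol\sigma,\qquad \mathbf Q_\pm=\epsilon_c(\mathbf p+\mathbf P)\pm\epsilon_b\mathbf p .\tag{2}$$

The orbital wave functions are $\psi_i=G(r)Y_{00}$ and $\psi_{f,m}=r^LF(r)Y_{Lm}$, with $F,G>0$. We define
$$\xi=\sqrt{2L+1}\int_0^\infty r^{L+2}FG\,j_L(\kappa r)\,dr,\qquad \zeta=-\sqrt{2L+1}\int_0^\infty r^{L+1}FG'\,j_L(\kappa r)\,dr,$$
$$Z=\frac{\zeta}{\kappa^L},\qquad\omega=\frac\zeta\xi,\qquad \beta=-\frac{\omega}{\kappa}\frac{d\ln Z}{d\kappa}.\tag{3}$$

Write $\langle O\rangle_m=i^{-L}\langle\psi_{f,m}|e^{i\boldsymbol\kappa\cdot\mathbf r}O|\psi_i\rangle$, with $\boldsymbol\kappa=\mathbf P/2$. The plane wave expansion gives $\langle1\rangle_m=\xi\delta_{m0}$. Since $\mathbf p\,G=-i\mathbf r\,G'/r$, it also gives
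$$\langle\mathbf p\rangle_m=\sqrt{\tfrac{4\pi}{2L+1}}\;\nabla_{\boldsymbol\kappa}\big[\zeta\,Y^*_{Lm}(\hat{\boldsymbol\kappa})\big].$$
In the spherical basis $\mathbf e_m$ the nonvanishing elements are therefore
$$\langle\mathbf Q_\pm\rangle_0=\xi\,(La_\pm+b_\pm)\,\mathbf e_0,\qquad \langle\mathbf Q_\pm\rangle_{m}=\xi\sqrt{\tfrac{L(L+1)}2}\,a_\pm\,\mathbf e_m^*\quad(|m|=1),$$
where
$$a_\pm=\epsilon_\pm\,\omega/\kappa,\qquad b_\pm=\kappa\,(2\epsilon_c-\epsilon_\pm\beta).\tag{4}$$

The terms of eq. (2) without $\boldsymbol\sigma$ give the singlet amplitudes directly. For the triplets we use $\langle1s|\boldsymbol\sigma|00\rangle=\mathbf e_s^*$ and $\mathbf e_0\times\mathbf e_\pm^*=\pm i\mathbf e^*_\pm$. Let $T_\lambda=\mathbf e_\lambda\cdot\mathbf T$ for $\lambda=\pm1$, while $T^0$ and $T^3$ refer to $\lambda=0$. With $C_{m,s}=\langle Lm;1s|J,m+s\rangle$ and $N=\sqrt{L(L+1)/2}$, we find
$$\begin{aligned}
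-T_\lambda/\xi&=C_{0,\lambda}\,[1-\lambda(La_-+b_-)]+\lambda NC_{\lambda,0}\,a_-,\\
-T^0/\xi&=C_{0,0}\,(La_++b_+)-N(C_{1,-1}+C_{-1,1})\,a_+,\\
-T^3/\xi&=C_{0,0}+N(C_{1,-1}-C_{-1,1})\,a_- .
\end{aligned}$$
The Clebsch–Gordan coefficients satisfy $NC_{\lambda,0}=nC_{0,\lambda}$ and $N(C_{1,-1}+C_{-1,1})=nC_{0,0}$, with $n=L,\,-1,\,-L-1$ for $J=L+1,\,L,\,L-1$. This leads to table 1, in which
$$\rho_{L+1}=b_-,\qquad\rho_L=b_-+(L+1)a_-,\qquad\rho_{L-1}=b_-+(2L+1)a_- .\tag{5}$$

**Table 1.** Current matrix elements divided by $\xi$. An overall sign for each $\lambda$ is dropped.

| State | $T^0$ | $T^3$ | $T_\lambda$ |
|---|---|---|---|
| $^1L_L$ | $1$ | $b_++La_+$ | $Na_+$ |
| $^3L_{L+1}$ | $\sqrt{\frac{L+1}{2L+1}}\,b_+$ | $\sqrt{\frac{L+1}{2L+1}}$ | $\sqrt{\frac{L+2}{4L+2}}\,(1-\lambda\rho_{L+1})$ |
| $^3L_L$ | $0$ | $\sqrt2Na_-$ | $\frac1{\sqrt2}(1-\lambda\rho_L)$ |
| $^3L_{L-1}$ | $\sqrt{\frac{L}{2L+1}}\,[b_++(2L+1)a_+]$ | $\sqrt{\frac{L}{2L+1}}$ | $\sqrt{\frac{L-1}{4L+2}}\,(1-\lambda\rho_{L-1})$ |

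### 2.2 Bounds on the form factors

Let $\Delta_{i,L}$ and $\Delta_{f,L}$ be the excitation energies of the lowest $L$-wave above the ground state in the $b\bar c$ and $c\bar c$ systems. Let $\omega_0=\lim_{\kappa\to0}\omega$. Our main result, proved in appendix A, is the following.

**Theorem 1.** *For every potential in the class, every $L\ge1$ and every $\kappa>0$, one has $\xi>0$, $\frac12\le\beta<1$ and*
$$\sqrt{\mu_i\mu_f}\,\frac{\Delta_{f,L}}L\le\omega_0\le\mu_i\frac{\Delta_{i,L}}L\le\mu_i\Delta_{i,1},\tag{6}$$
$$\omega_0\le\omega\le\omega_0+\Big(\beta-\frac12\Big)\frac{\kappa^2}L,\tag{7}$$
$$\frac\beta{1-\beta}\le\frac{\omega_0+\kappa^2/(2L+2)}{\mu_f(\Delta_{f,L+1}-\Delta_{f,L})}.\tag{8}$$

The harmonic oscillator gives equality throughout eq. (6), in the first part of eq. (7), and in eq. (8) as $\kappa\to0$.

For heavy-light mesons, Leibovich *et al.* [8] showed that a level spacing fixes the first order matrix elements at zero recoil. Their argument uses heavy flavor symmetry, which the $B_c$ does not have. Equation (6) replaces their relation when the reduced masses differ, and eqs. (7) and (8) extend it to all recoils.

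For numerical statements we use the following input.

- The quark masses are $m_c=1.8$ GeV and $m_b=5.2$ GeV, typical constituent values.
- The $B_c$ mass is $6.274$ GeV. The spin averaged charmonium masses [9] give a $1P$ mass of $3.525$ GeV, $\Delta_{f,1}=0.457$ GeV and $\Delta_{f,2}=0.754$ GeV.
- The $B_c(1P)$ states have been seen but not resolved [10], and we assume $\Delta_{i,1}\le0.445$ GeV. The lattice $0^+$–$0^-$ and $1^+$–$1^-$ splittings are $0.429(13)$ and $0.410(13)$ GeV [11].

From now on numbers are in GeV units. For $L=1$ we have $P\le2.147$, and theorem 1 gives
$$0.50\le\omega_0\le0.60,\qquad 0.5\le\beta\le0.77,\qquad 0.50\le\omega\le0.60+0.27\kappa^2 .$$
Hence
$$\begin{aligned}
0.181/P&\le a_-\le0.218/P+0.025P, &\qquad 0.207P&\le b_-\le0.233P,\\
0.373/P&\le a_+\le0.449/P+0.051P, & 0.133P&\le b_+\le0.185P .
\end{aligned}\tag{9}$$
Since $\kappa^2<1.2$, eq. (7) also gives $\omega\le1.2\beta$. Thus $0.83\le\beta/\omega\le1.54$, and eq. (3) integrates to
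$$e^{-0.77\kappa^2}\le Z(\kappa)/Z(0)\le e^{-0.41\kappa^2}.\tag{10}$$
As $\xi=\kappa Z/\omega$, all fourteen vector and axial $P$-wave amplitudes are bounded over the whole physical range in terms of the single constant $Z(0)$.

### 2.3 Forward-backward asymmetry

Let $q=(q_0,-\mathbf P)$ be the momentum of the lepton pair and $\eta=m_l^2/q^2$. As in ref. [1], $\theta$ is the angle between the charged lepton and the final meson in the rest frame of the pair. With $H_0=PT^0+q_0T^3$ and $H_t=q_0T^0+PT^3$, the standard helicity decomposition [2,3] reads
$$\frac{d^2\Gamma}{dP\,d\cos\theta}\propto P^2(1-\eta)^2\Big\{\frac{q^2}2\sum_{\lambda=\pm1}\big[(1+\lambda\cos\theta)^2+\eta\sin^2\theta\big]T_\lambda^2+H_0^2\sin^2\theta+\eta\,(H_t+H_0\cos\theta)^2\Big\}.\tag{11}$$
We neglect the $e$ and $\mu$ masses.

**Theorem 2.** *For every potential in the class and every triplet state with $L\ge1$ and $J\ge1$, the light lepton asymmetry is negative for $0<q^2<q^2_{\max}$. With the input of sect. 2.2 this also holds for the $\tau$ in decays into $\chi_{c1}$ and $\psi_2$, and the integrated light lepton asymmetry satisfies*
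$$-0.72<A_{FB}(\chi_{c1})<-0.50 .\tag{12}$$

*Proof.* By eq. (11), the asymmetry has the sign of $q^2(T_+^2-T_-^2)+2\eta H_tH_0$. Theorem 1 gives $a_->0$ and $b_->\kappa\epsilon_+>0$. Every $\rho_J$ is then positive, so $T_+^2<T_-^2$. This proves the first statement.

For $J=L$ and a massive lepton, the same expression equals
$$-2\xi^2\big[q^2\rho_L-\eta L(L+1)Pq_0a_-^2\big].$$
We have $\rho_L>(L+1)a_-$, $Pa_-=2\epsilon_-\omega$, $\eta\le1$ and $q^2\ge m_\tau^2$. The expression is thus negative if $2\epsilon_-L\omega q_0\le m_\tau^2$. For $L\le2$ we have $L\omega\le0.60L+\kappa^2/2<1.8$ and $q_0<2.75$. The left side is then below $1.8$, while $m_\tau^2>3.1$.

Equation (12) is proved in appendix B. ∎

At fixed recoil the allowed range is much narrower, as table 2 shows.

**Table 2.** Bounds on the light lepton asymmetry in $B_c^-\to\chi_{c1}l^-\bar\nu_l$, valid for all potentials in the class with the input of sect. 2.2.

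| $P$ | 0.5 | 1.0 | 1.5 | 2.0 |
|---|---|---|---|---|
| $q^2$ | 7.11 | 5.81 | 3.72 | 0.93 |
| Lower bound | $-0.64$ | $-0.66$ | $-0.67$ | $-0.65$ |
| Upper bound | $-0.62$ | $-0.60$ | $-0.61$ | $-0.60$ |

In table 3 we compare with refs. [1–3]. We include the zero recoil limit of $P\rho_L$, which equals $2(L+1)\epsilon_-\omega_0$. In the notation of tables IV and V of ref. [2], it is $-(m_{B_c}^2-m_{\chi_{c1}}^2)A_0/(2m_{B_c}V)$ for the $\chi_{c1}$ and $T_1/(2m_{B_c}T_4)$ for the $\psi_2$.

**Table 3.** Integrated light lepton asymmetries and zero recoil ratios. The last column uses the values quoted in refs. [1,2], which predate the erratum to ref. [3].

| | This work | [1,2] | [3] |
|---|---|---|---|
| $A_{FB}(\chi_{c1})$ | $(-0.72,\,-0.50)$ | $-0.60$ | $0.19$ |
| $A_{FB}(\psi_2)$ | $<0$ | $-0.59$ | $0.21$ |
| $\lim P\rho_L$, $\chi_{c1}$ | $[0.36,\,0.44]$ | $0.37$ | $-0.55$ |
| $\lim P\rho_L$, $\psi_2$ | $[0.45,\,0.66]$ | $0.39$ | $-0.73$ |

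The signs of ref. [1] are the only ones possible in the class. Reversing them would take corrections larger than the leading term. The $\psi_2$ ratio of ref. [2] lies 14% below our interval. That calculation includes hyperfine forces and unexpanded spinors, so a difference of order $v^2$ is to be expected.

### 2.4 Heavy quark spin symmetry

At leading order, Colangelo *et al.* [5] describe the $P$-wave multiplet with one function, extending the spin symmetry analysis of Jenkins *et al.* [12]. In table 1 this corresponds to $a_\pm=0$ and $b_\pm=\sqrt{(w-1)/(w+1)}$, where $w$ is the product of the meson four-velocities. Theorem 1 shows that $a_\pm$ cannot be made small by any choice of potential that reproduces the charmonium spectrum.

For light leptons, eq. (11) gives $d\Gamma/dP\propto P^2\xi^2\Phi$, with
$$\begin{aligned}
\Phi_{\chi_{c0}}&=\tfrac13(U+3Pa_+)^2, &\quad \Phi_{\chi_{c1}}&=q^2\big[1+(b_-+2a_-)^2\big]+2q_0^2a_-^2,\\
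\Phi_{\chi_{c2}}&=q^2(1+b_-^2)+\tfrac23U^2, & \Phi_{h_c}&=2q^2a_+^2+\big[P+q_0(a_++b_+)\big]^2,
\end{aligned}\tag{13}$$
where $U=q_0+Pb_+$. Setting $a_\pm=0$ gives the leading order relation $2\,d\Gamma_{\chi_{c0}}+d\Gamma_{\chi_{c1}}=d\Gamma_{\chi_{c2}}$.

**Theorem 3.** *For every potential in the class, $2\,d\Gamma_{\chi_{c0}}+d\Gamma_{\chi_{c1}}>d\Gamma_{\chi_{c2}}$ at every nonzero recoil. With the input of sect. 2.2,*
$$2\,d\Gamma_{\chi_{c0}}+d\Gamma_{\chi_{c1}}>\tfrac32\,d\Gamma_{\chi_{c2}},\tag{14}$$
*and the same holds for the integrated widths.*

*Proof.* The first statement follows from eq. (13), because $a_\pm,b_\pm>0$. For the second, eqs. (9) and (13) and $q_0^2\ge q^2$ give
$$2\Phi_{\chi_{c0}}+\Phi_{\chi_{c1}}-\tfrac32\Phi_{\chi_{c2}}\ge\Big(0.83+1.49U-\frac{U^2}3\Big)-q^2\Big(0.351+0.028P^2-\frac{0.196}{P^2}\Big).$$
The function $q_0+0.185P^2$ is convex in $P^2$, so it is largest at an end point. Hence $2.14\le U\le3$, and the first bracket is at least $2.3$.

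The second bracket increases with $P$, while $q^2$ decreases from $7.56$. On $[0,1]$, $[1,1.5]$ and $[1.5,2.147]$ their product is therefore below $1.4$, $2.0$ and $1.7$ respectively. ∎

For comparison, the branching ratios of refs. [1] and [3], obtained with physical masses, give $2.2$ and $2.5$ for $(2\Gamma_{\chi_{c0}}+\Gamma_{\chi_{c1}})/\Gamma_{\chi_{c2}}$.

## 3 Two-meson nonleptonic decays

In factorization approximation, the amplitude for emitting a pion is proportional to $H_t$. Neglecting the pion mass, $H_t=P(T^0+T^3)$. With $x=a_+/(1+b_+)$, table 1 gives
$$\frac{\Gamma(\chi_{c0}\pi)}{\Gamma(\chi_{c2}\pi)}=\frac{(1+3x)^2}2,\qquad\frac{\Gamma(h_c\pi)}{\Gamma(\chi_{c2}\pi)}=\frac{3(1+x)^2}2,\qquad\frac{\Gamma(\chi_{c1}\pi)}{\Gamma(\chi_{c2}\pi)}=3x^2\Big(\frac{m_b-m_c}{m_b+m_c}\Big)^2 .$$
At $P=2.147$, eq. (9) implies $0.124\le x\le0.248$. The resulting intervals are shown in table 4.

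**Table 4.** Widths relative to $B_c^-\to\chi_{c2}\pi^-$. The first two columns are for a degenerate multiplet, and the others use physical masses.

| | This work | $x=0$ | [6] | [1] | [13] |
|---|---|---|---|---|---|
| $\chi_{c0}\pi^-$ | $[0.94,\,1.53]$ | 0.5 | 0.658 | 1.2 | 1.2 |
| $h_c\pi^-$ | $[1.89,\,2.34]$ | 1.5 | 1.597 | 2.4 | 2.4 |
| $\chi_{c1}\pi^-$ | $[0.010,\,0.044]$ | 0 | 0 | 0.006 | 0.15 |

For every potential in the class, the terms omitted in ref. [6] raise the $\chi_{c0}$ ratio by at least 88% and the $h_c$ ratio by at least 26%. This accounts for most of the gap between leading order spin symmetry and the quark models of refs. [1,13].

The $\chi_{c1}$ amplitude starts at first order, so it is the one most exposed to the terms we neglect. Its interval is compatible with the LHCb upper limit of $0.49$ [14].

## Appendix A: Proof of theorem 1

The semigroup argument in lemma 1 follows the one used by Brascamp and Lieb [15] for log-concavity. Correlation inequalities for Gaussian mixtures related to lemma 2 appear in ref. [16]. The comparisons in lemma 3 are in the spirit of ref. [17].

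Let $r^kF_{\mu k}(r)$, with $F_{\mu k}>0$, be the lowest radial wave function for reduced mass $\mu$ and angular momentum $k$. Its energy is $E_{\mu k}$, and
$$F_{\mu k}''+\frac{2k+2}rF_{\mu k}'=2\mu(V-E_{\mu k})F_{\mu k}.\tag{A1}$$
Thus $F_{\mu k}$ is the ground state of $H=-\nabla^2/2\mu+V$ in $d=2k+3$ dimensions. Under our assumptions $F_{\mu k}$ and its derivative are bounded at the origin and decay faster than any exponential. This removes all boundary terms below.

We put $t=r^2/2$, write a dot for $d/dt$, and set $y_{\mu k}=-\dot F_{\mu k}/F_{\mu k}$. We often use Chebyshev's inequality: two nondecreasing functions have nonnegative covariance under any probability measure on the line.

**Lemma 1.** *$F_{\mu k}=\int e^{-st}d\nu(s)$ for a positive measure $\nu$ on $(0,\infty)$. In particular, $y_{\mu k}$ is positive and nonincreasing.*

*Proof.* Completely monotone functions of $t$ are the Laplace transforms of positive measures. They are closed under products and pointwise limits. Moreover, $e^{-\tau V}$ is one of them for $\tau>0$ if $V$ is bounded below and $\dot V$ is completely monotone [18].

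Let $\mathcal C$ be the cone of completely monotone functions in $L^2(\mathbb R^d)$. It is closed. Indeed, an $L^2$ convergent sequence has a subsequence converging almost everywhere, and for convex decreasing functions this implies convergence at every $t>0$.

The heat semigroup maps centered Gaussians to centered Gaussians, so it preserves $\mathcal C$. Multiplication by $e^{-\tau V_n}$, with $V_n(t)=V(t+1/n)$, also preserves it by eq. (1). By the Trotter product formula, so does $e^{-\tau H_n}$.

The quadratic forms of $H_n$ decrease to the closed form of $H$ on a common domain. Hence $e^{-\tau H_n}\to e^{-\tau H}$ strongly [19], and $e^{-\tau H}$ preserves $\mathcal C$. As $\tau\to\infty$, $e^{-\tau(H-E_{\mu k})}e^{-t}$ tends to a positive multiple of $F_{\mu k}$. So $F_{\mu k}\in\mathcal C$.

Square integrability excludes an atom of $\nu$ at $s=0$. Finally, $y$ and $-\dot y$ are the mean and variance of $s$ under $e^{-st}d\nu/F_{\mu k}$. ∎

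For a radial function $h$, let $\widehat h_D(\kappa)$ be its unitary Fourier transform in $D\ge3$ dimensions. For an integrable mixture $h=\int e^{-st}dm(s)$,
$$\widehat h_D(\kappa)=\int s^{-D/2}e^{-\kappa^2/2s}\,dm(s)>0,\qquad\partial_\kappa\widehat h_D=-\kappa\,\widehat h_{D+2}.\tag{A2}$$
For given $h$ and $D$ we write $[\varphi]_\kappa=\widehat{(\varphi h)}_D/\widehat h_D$. At $\kappa=0$ this is the average of $\varphi$ with weight $r^{D-1}h$.

**Lemma 2.** *Let $h=F_1F_2$, with $F_j=F_{\mu_jk_j}$. Then $[V]_\kappa\le[V]_0$ and $[y_j]_\kappa\ge[y_j]_0$ for $j=1,2$.*

*Proof.* First let $h$ be any integrable mixture. Let $\mathbb E_\kappa$ be the average over $s$ with the weight in eq. (A2). For $u\ge0$,
$$[e^{-ut}]_\kappa\ge\mathbb E_\kappa\Big[\Big(\frac s{s+u}\Big)^{D/2}\Big]\ge\mathbb E_0\Big[\Big(\frac s{s+u}\Big)^{D/2}\Big]=[e^{-ut}]_0 .\tag{A3}$$
The first step uses $e^{-\kappa^2/2(s+u)}\ge e^{-\kappa^2/2s}$. The second is Chebyshev's inequality, since $s/(s+u)$ and $e^{-\kappa^2/2s}$ both increase with $s$.

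By eq. (1),
$$V(t)=V(1)+\int\frac{e^{-u}-e^{-ut}}u\,d\Sigma(u),$$
where the integrand at $u=0$ is its limit. It has the sign of $t-1$ for all $u$, and $|V|h$ is integrable, so Fubini's theorem applies. Equation (A3) then gives $[V]_\kappa\le[V]_0$.

Next put $g_s=e^{-st}F_2$ and $\phi(s)=\widehat{g_s}(\kappa)/\widehat{g_s}(0)$. Equation (A3), applied to $g_s$, says that $\phi$ is nondecreasing. Averaging with the weight $\widehat{g_s}(0)\,d\nu_1(s)$, we get
$$[y_1]_\kappa=\frac{\mathbb E(s\phi)}{\mathbb E(\phi)}\ge\mathbb E(s)=[y_1]_0 .$$
The same argument applies to $y_2$. ∎

**Lemma 3.** *If $\mu_1>\mu_2$, then $y_{\mu_1k}\ge\sqrt{\mu_1/\mu_2}\;y_{\mu_2k}$. Also $y_{\mu k}\ge y_{\mu,k+1}$. Hence $F_{\mu_2k}/F_{\mu_1k}$ and $F_{\mu,k+1}/F_{\mu k}$ are nondecreasing.*

*Proof.* Put $W=ry$ and $S=W'+(d-1)W/r=d\,y+2t\dot y$. Equation (A1) becomes
$$S=W^2+2\mu(E-V).\tag{A4}$$
Differentiating twice in $t$ gives
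$$\dot S=2yS-2(d-1)y^2-2\mu\dot V,$$
$$\frac{d}{dt}(F^2\dot S)=F^2\big[4t\dot y^2-2(d-2)y\dot y-2\mu\ddot V\big]\ge0 .$$
The sign follows from lemma 1 and eq. (1). At large $t$, $y$ and $\dot V$ are bounded and $S=O(t)$, so $F^2\dot S\to0$. Therefore $\dot S\le0$.

Now let $\gamma=\sqrt{\mu_2/\mu_1}$, $\delta=\gamma W_1-W_2$ and $I=r^{d-1}F_1^\gamma F_2$. Multiply eq. (A4) for the first state by $\gamma^2$ and subtract that for the second. The potential cancels, leaving
$$(I\delta)'=I\,\big[2\mu_2(E_1-E_2)+\gamma(1-\gamma)S_1\big].$$
The bracket is nonincreasing, and $I\delta$ vanishes at $0$ and at $\infty$. Thus $I\delta$ first rises and then falls, so $\delta\ge0$.

For the second claim take $\delta=W_k-W_{k+1}$ and $I=r^{d-1}F_kF_{k+1}$, at fixed $\mu$. Then
$$(I\delta)'=I\,\big[2\mu(E_k-E_{k+1})+2y_{k+1}\big],$$
and the same reasoning applies. ∎

**An identity.** Let $h=F_1F_2$ and $\beta_D=\widehat{(y_1h)}_{D+2}/\widehat h_D$. By lemma 1 and eq. (A2), $\beta_D$ is an average of $s_1/(s_1+s_2)$. Hence
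$$0<\beta_D<1,\qquad 1-\beta_D=\widehat{(y_2h)}_{D+2}/\widehat h_D .$$
In $D$ dimensions, eq. (A1) gives $\nabla^2F_j=[2\mu_j(V-E_j)-(D-2k_j-3)y_j]F_j$. Also,
$$F_2\nabla^2F_1-F_1\nabla^2F_2=-\nabla\cdot[\mathbf x\,(y_1-y_2)h].$$
The Fourier transform of $\nabla\cdot(\mathbf x\varphi)$ is $-\kappa\,\partial_\kappa\widehat\varphi_D$. Transforming both sides, we obtain
$$(D-2k_1-3)[y_1]_\kappa-(D-2k_2-3)[y_2]_\kappa-(2\beta_D-1)\kappa^2=2(\mu_1-\mu_2)[V]_\kappa+2\mu_2E_2-2\mu_1E_1 .\tag{A5}$$
For equal masses, $\kappa=0$, $k_1=k<k_2=k'$ and $D=2k'+3$, this reduces to
$$\frac{\int r^{2k'+2}F_{\mu k}F_{\mu k'}\,y_{\mu k}\,dr}{\int r^{2k'+2}F_{\mu k}F_{\mu k'}\,dr}=\mu\,\frac{E_{\mu k'}-E_{\mu k}}{k'-k}.\tag{A6}$$

**Proof of theorem 1.** Take $F_1=G=F_{\mu_i0}$, $F_2=F=F_{\mu_fL}$ and $D=2L+3$. The radial Fourier kernel in this dimension is proportional to $j_L(\kappa r)/(\kappa r)^L$. So $\xi/\kappa^L$ and $Z$ are the same positive multiple of $\widehat h_D$ and $\widehat{(y_1h)}_D$. It follows that $\xi>0$, $\omega=[y_1]_\kappa$ and $\beta=\beta_D<1$.

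*Equation (6).* The number $\omega_0$ is the average of the nonincreasing function $y_{\mu_i0}$ with weight $r^{2L+2}GF_{\mu_fL}$.

Multiplying the weight by the nonincreasing function $F_{\mu_iL}/F_{\mu_fL}$ cannot lower this average. By eq. (A6), the result is $\mu_i\Delta_{i,L}/L$. Multiplying further by the nonincreasing function $r^{2-2L}F_{\mu_i1}/F_{\mu_iL}$ gives $\mu_i\Delta_{i,1}$.

For the lower bound, first use $y_{\mu_i0}\ge\sqrt{\mu_i/\mu_f}\,y_{\mu_f0}$. Then multiply the weight by the nondecreasing function $F_{\mu_f0}/G$. This cannot raise the average of $y_{\mu_f0}$, and by eq. (A6) it turns that average into $\mu_f\Delta_{f,L}/L$.

*Equation (7).* The lower bound is lemma 2. Subtracting from eq. (A5) its value at $\kappa=0$ gives
$$2L(\omega-\omega_0)-(2\beta-1)\kappa^2=2(\mu_i-\mu_f)\big([V]_\kappa-[V]_0\big)\le0,$$
which is the upper bound. The two bounds together imply $\beta\ge\frac12$.

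*Equation (8).* Keep the same $h$ and take $D=2L+5$. Put $A=[y_1]_\kappa$ and $B=[y_2]_\kappa$, with values $A_0$ and $B_0$ at $\kappa=0$. Then $\beta/(1-\beta)=A/B$. Equation (A5), lemma 2 and $\beta_D<1$ give
$$A\le A_*+\frac{B-B_0}{L+1},\qquad A_*=A_0+\frac{\kappa^2}{2L+2},\qquad B\ge B_0 .$$
Lemma 3 gives $y_1\ge y_2$, so $A_*/B_0\ge1$. Therefore $A\le A_*+(B-B_0)A_*/B_0$, that is, $A/B\le A_*/B_0$.

The weight that defines $A_0$ is $r^2$ times the one that defines $\omega_0$, so $A_0\le\omega_0$. Finally, multiply this weight by the nondecreasing function $F_{\mu_f,L+1}/G$. Equation (A6) then gives $B_0\ge\mu_f(\Delta_{f,L+1}-\Delta_{f,L})$. ∎

## Appendix B: Proof of eq. (12) and table 2

Write $a=a_-$, $b=b_-$, $\rho=2a+b$ and $K=q_0^2/q^2\ge1$. Equation (11) gives
$$A_{FB}(P)=-\frac32\,\frac{\rho}{1+\rho^2+2Ka^2}.$$
Optimizing over $\rho$ at fixed $b$ and $K$, we find
$$|A_{FB}(P)|\le\frac{3/2}{\sqrt{(2+K)(2+Kb^2)}-Kb}.\tag{B1}$$
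By construction this bound decreases with $K$. At $K=1$ it increases with $b$ for $b<1$. Since $b\le0.501$, it is below $0.72$, which proves the left side of eq. (12).

The lower bounds in table 2 are eq. (B1) with $b=0.233P$. For the upper bounds, note that $1/|A_{FB}(P)|$ is convex in $(a,b)$. It therefore suffices to evaluate the four corners of the rectangle (9).

For the right side of eq. (12), put $z=1/a$, so that $\xi=\epsilon_-Zz$. Then $1+2A_{FB}$ has the sign of
$$\int_0^{P_{\max}}P^2Z^2f\,dP,\qquad f=q^2g+2P^2,\qquad g=2+z^2(1-3\rho+\rho^2).$$
Equation (9) gives $\rho\ge0.362/P+0.207P\ge0.547$. Let $Z_*$ be the value of the decreasing function $Z$ at $P=1.5$.

For $P\le0.5$ we have $1-3\rho\le-1.17\rho\le-2b\rho$. Hence $g\le2+z^2(\rho-b)^2=6$ and $f<46$. Equation (10) gives $Z(0)^2\le2.38Z_*^2$.

For $P\ge0.5$ we also have $\rho\le1.02$, so $1-3\rho+\rho^2\le-0.62\rho$. Therefore
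$$g\le2-0.62\,(2z+0.207Pz^2),\qquad z\ge\frac{P}{0.218+0.025P^2}.$$
The lower bound on $z$ increases with $P$ in the physical range. Thus $g\le-1.0$, $-5.2$ and $-10.5$ for $P\ge0.5$, $1$ and $1.5$ respectively. Using the values of $q^2$ in table 2, we obtain the following contributions to the integral.

| Range of $P$ | Upper bound on $f$ | Contribution, at most |
|---|---|---|
| $[0,\,0.5]$ | $46$ | $4.6\,Z_*^2$ |
| $[0.5,\,1]$ | $0$ | $0$ |
| $[1,\,1.5]$ | $-14.7$ | $-11.6\,Z_*^2$ |
| $[1.5,\,2]$ | $0$ | $0$ |
| $[2,\,2.147]$ | $2P^2$ | $5.5\,Z_*^2$ |

The sum is negative, so $A_{FB}<-\frac12$. ∎
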